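# An elementary proof that the Hopf cyclic cohomology of a proper cocompact action is finite dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Yao and Zhang proved that the Hopf algebroid of a proper cocompact Lie group action has finite-dimensional cyclic cohomology. They did so by developing a Hodge theory for invariant forms. We prove their theorem in full generality without elliptic theory or functional analysis, and without a triangulation or a good cover. The main step is a short Mayer–Vietoris induction on the degree. In a separate section we also give a short proof of their Hodge theorem.

## 1. Introduction

Let a Lie group $G$ act smoothly and properly on a manifold $M$, and let $\pi:M\to X=M/G$ be the quotient map. Manifolds are Hausdorff, second countable and without boundary. We do not assume that $G$ is connected or unimodular, or that $M$ is orientable. For an open set $U\subset X$, put
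$$H^p_{\rm inv}(U)=H^p\big(\Omega(\pi^{-1}U)^G,\,d\big).$$
Let $\mathcal H(G,M)$ be the Hopf algebroid of [TYZ], recalled in Section 4.

**Theorem 1** (Tang–Yao–Zhang). *If $X$ is compact, then for every $m$*
$$HC^m(\mathcal H(G,M))\cong\bigoplus_{k\ge0}H^{m-2k}_{\rm inv}(X),$$
*and this space is finite dimensional.*

### Previous work

Theorem 1 combines Theorem 1.1 and Proposition 2.2 of [TYZ]. The proof there is the only one in this generality that I know of in the literature. It obtains the isomorphism from Crainic's vanishing theorem [C]. Most of the work goes into finiteness. Following Mathai–Zhang and Bunke [MZ], the authors introduce Sobolev spaces of cut-off invariant forms and a modified Laplacian. They prove a Gårding inequality, the Fredholm property and regularity, and then construct a Green operator. X. Zhang [Z] later treated manifolds with boundary by doubling.

For an ordinary compact manifold, the textbook alternative to Hodge theory is induction over a finite good cover. Here one would need invariant open sets all of whose intersections have finite-dimensional invariant cohomology. The slice theorem provides suitable open sets but says nothing about their intersections. For the different complex of *basic* forms, Pflaum, Posthuma and Tang [PPT] obtain good covers, and hence finiteness, by triangulating the orbit space.

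### What is new

The contribution is a proof of Theorem 1 that needs neither analysis nor any hypothesis on intersections. We prove the following stronger form of finiteness, which is suited to induction. Write $V\Subset U$ if the closure of $V$ is compact and contained in $U$.

**Theorem 2.** *For any proper action, cocompact or not, and any open sets $V\Subset U\subset X$, the restriction map $H^p_{\rm inv}(U)\to H^p_{\rm inv}(V)$ has finite rank for every $p$.*

Its proof, in Section 3, replaces all of [TYZ, §3] in the proof of Theorem 1.

The idea of shrinking open sets while inducting on the degree is classical. It comes from the proof of Wilder's finiteness theorem in topology; see [W] and [B, §II.17]. We borrow the method and do not invoke that theorem. The contraction in Section 4 is the standard one behind [C, Proposition 1], and we write it out.

The proof of Theorem 1 occupies Sections 2–4 and takes only definitions from [TYZ]. Section 5 recovers the twisted finiteness theorem and the Hodge theorem of that paper, and is not needed for Theorem 1.

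## 2. Preliminaries

We use two basic facts about proper actions; see [P] and [DK, Chapter 2].

* **Partitions of unity.** The space $X$ is locally compact and Hausdorff. Every cover of a proper $G$-manifold by invariant open sets has a subordinate smooth invariant partition of unity.
* **Slice theorem.** Every orbit $O$ has arbitrarily small invariant open neighbourhoods $T$, called *tubes*, of the form $G\times_K Y$. Here $K$ is the compact stabilizer of a point of $O$, and $Y$ is an open ball about $0$ in an orthogonal representation of $K$. The orbit $O$ is the zero section.

Each fact has an immediate consequence for $H_{\rm inv}$.

**(a) Mayer–Vietoris.** Write $A(U)=\Omega(\pi^{-1}U)^G$. For open sets $V_1,V_2\subset X$, the usual sequence
$$0\to A(V_1\cup V_2)\to A(V_1)\oplus A(V_2)\to A(V_1\cap V_2)\to0$$
is exact. Indeed, if $\rho_1,\rho_2$ is an invariant partition of unity subordinate to $\pi^{-1}V_1,\pi^{-1}V_2$, then $\omega\in A(V_1\cap V_2)$ is the image of $(\rho_2\omega,-\rho_1\omega)$. So $H_{\rm inv}$ has a Mayer–Vietoris sequence, natural under shrinking $V_1$ and $V_2$.

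**(b) If $T$ is a tube, then $H^p_{\rm inv}(\pi T)$ is finite dimensional.** Let $i:O\to T$ be the inclusion and $r:T\to O$ the projection. The map $\Phi(t,[g,y])=[g,ty]$ is an equivariant homotopy from $i\circ r$ to the identity. Its homotopy operator $h\omega=\int_0^1\iota_{\partial_t}\Phi^*\omega\,dt$ therefore preserves invariant forms, and
$$\omega-r^*i^*\omega=dh\omega+hd\omega. \tag{1}$$
Thus every class has a representative in $r^*\Omega^p(O)^G$. This space is finite dimensional, because an invariant form on an orbit is determined by its value at one point.

## 3. Proof of Theorem 2

We induct on $p$, for all pairs $V\Subset U$ at once. For $p<0$ there is nothing to prove. Assume the theorem in degree $p-1$, and fix $U$. Call an open set $W\subset U$ *small* if $H^p_{\rm inv}(U)\to H^p_{\rm inv}(W)$ has finite rank.

**Claim.** *If each of two compact sets $Z_1,Z_2$ lies in a small set, then so does $Z_1\cup Z_2$.*

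Choose open sets with $Z_j\subset W_j\Subset V_j$ and $V_j$ small. By (a) there is a commutative diagram with exact top row:
$$
\begin{array}{ccccc}
H^{p-1}_{\rm inv}(V_1\cap V_2)&\xrightarrow{\ \partial\ }&H^p_{\rm inv}(V_1\cup V_2)&\longrightarrow&H^p_{\rm inv}(V_1)\oplus H^p_{\rm inv}(V_2)\\[2pt]
\big\downarrow{\scriptstyle R}&&\big\downarrow\\[2pt]
H^{p-1}_{\rm inv}(W_1\cap W_2)&\xrightarrow{\ \partial'\ }&H^p_{\rm inv}(W_1\cup W_2).
\end{array}
$$
Since $W_1\cap W_2\Subset V_1\cap V_2$, the map $R$ has finite rank by induction.

Let $N\subset H^p_{\rm inv}(U)$ consist of the classes that vanish on both $V_1$ and $V_2$. It has finite codimension, because $V_1$ and $V_2$ are small. By exactness, the restriction of $N$ to $V_1\cup V_2$ lies in the image of $\partial$. Hence its restriction to $W_1\cup W_2$ lies in the image of $\partial'R$, which is finite dimensional. So $W_1\cup W_2$ is small, and the claim follows.

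By (b), every point of $U$ has a compact neighbourhood lying in a small set. If $V\Subset U$, finitely many such neighbourhoods cover $\overline V$. By the claim, $\overline V$ lies in a small set, so $V$ is small. $\square$

If $X$ is compact, we may take $V=U=X$. The identity map then has finite rank, so
$$\dim H^p_{\rm inv}(X)<\infty\qquad\text{for all }p. \tag{2}$$

## 4. Proof of Theorem 1

From now on $X$ is compact. We write the action on the right, replacing a left action by $xg=g^{-1}x$ if necessary. Let $g\cdot\omega$ be the pullback of $\omega$ by $x\mapsto xg$. Then $(gg')\cdot\omega=g\cdot(g'\cdot\omega)$, as the formulas of [TYZ] require.

### The cyclic complex

The Hopf algebroid $\mathcal H(G,M)$ is the differential graded algebra $C^\infty(G,\Omega(M))$ over $\Omega(M)$. Its source, target, coproduct, counit and antipode are
$$\alpha(\omega)(g)=\omega,\qquad\beta(\omega)(g)=g\cdot\omega,$$
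$$\Delta a(g,g')=a(gg'),\qquad\epsilon(a)=a(1),\qquad Sa(g)=g\cdot a(g^{-1}).$$
Its $n$-th topological tensor power over $\Omega(M)$ is $C^n=C^\infty(G^n,\Omega(M))$. The Hochschild differential is
$$
\begin{aligned}
ba(g_1,\dots,g_{n+1})={}&g_1\cdot a(g_2,\dots,g_{n+1})+\sum_{j=1}^n(-1)^ja(g_1,\dots,g_jg_{j+1},\dots,g_{n+1})\\
&+(-1)^{n+1}a(g_1,\dots,g_n).
\end{aligned}
$$
Cyclic cohomology is the cohomology of the total complex
$$C[u]=\bigoplus_{n,k\ge0}C^nu^k,\qquad d_{\rm tot}=b+(-1)^nd+uB.$$
A $q$-form valued element of $C^nu^k$ has total degree $n+q+2k$. All we need to know about Connes' operator $B$ is that it preserves $q$ and lowers $n$ by one. In particular it vanishes on $C^0$.

### Averaging

Let $dg$ be a left Haar measure. For a compactly supported smooth form $\varphi$, put
$$\operatorname{Av}\varphi=\int_G g\cdot\varphi\,dg.$$
By properness, over any compact subset of $M$ only a compact set of $g$ contributes. So $\operatorname{Av}\varphi$ is a smooth invariant form.

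Since $X$ is compact, there is a function $c_0\ge0$ in $C_c^\infty(M)$ that is positive somewhere on each orbit. Then $c=c_0/\operatorname{Av}c_0$ lies in $C_c^\infty(M)$ and satisfies $\operatorname{Av}c=1$.

**Lemma 3.** *The sequence $0\to\Omega(M)^G\to C^0\xrightarrow{b}C^1\xrightarrow{b}\cdots$ is exact.*

*Proof.* On $C^0$ we have $b\omega(g)=g\cdot\omega-\omega$, so the kernel is $\Omega(M)^G$. For higher degrees, pass to homogeneous cochains by setting
$$F(g_0,\dots,g_n)=g_0\cdot a(g_0^{-1}g_1,\dots,g_{n-1}^{-1}g_n).$$
This identifies $C^n$ with the smooth maps $F:G^{n+1}\to\Omega(M)$ satisfying $F(gg_0,\dots,gg_n)=g\cdot F(g_0,\dots,g_n)$. The differential becomes
$$bF(g_0,\dots,g_{n+1})=\sum_j(-1)^jF(g_0,\dots,\widehat{g_j},\dots,g_{n+1}).$$
For $n\ge1$ define
$$sF(g_0,\dots,g_{n-1})=\int_G(g\cdot c)\,F(g,g_0,\dots,g_{n-1})\,dg.$$
This is smooth by properness and homogeneous by left invariance of $dg$. In $sbF$, the term that omits $g$ equals $(\operatorname{Av}c)F=F$, and the other terms add up to $-bsF$. Hence $sb+bs=1$ on $C^n$ for $n\ge1$. $\square$

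### Conclusion

Both $b$ and $B$ vanish on $\Omega(M)^G\subset C^0$. So $(\Omega(M)^G[u],d)$ is a subcomplex of $C[u]$. By Lemma 3, the quotient $Q$ is exact for $b$.

It follows that $Q$ is exact for $d_{\rm tot}$. To see this, call $q+k$ the *weight*. The operator $b$ preserves weight, while $d$ and $uB$ raise it. Let $z\in Q$ be a cocycle of total degree $m$. Its component of lowest weight is $b$-closed, so it equals $by$ for some $y$ of the same weight and of total degree $m-1$. Replacing $z$ by $z-d_{\rm tot}y$ raises the lowest weight. Weights in total degree $m$ are at most $m$, so after finitely many steps we reach $0$.

Therefore
$$HC^m(\mathcal H(G,M))\cong H^m\big(\Omega(M)^G[u],d\big)=\bigoplus_{k\ge0}H_{\rm inv}^{m-2k}(X).$$
The sum is finite, and each term is finite dimensional by (2). This proves Theorem 1. $\square$

Inverting $u$ gives the periodic version, $HP^m\cong\bigoplus_{k\in\mathbb Z}H_{\rm inv}^{m+2k}(X)$, which is also finite dimensional.

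## 5. Complements

### Twisted differentials

Theorem 2 also holds for $d_\theta=d+\theta\wedge$, where $\theta$ is any closed invariant $1$-form. This includes [TYZ, Theorem 4.1(i)].

Only (b) needs checking. On a tube, (1) gives $\theta=\theta_0+d(h\theta)$ with $\theta_0=r^*i^*\theta$. Multiplication by the invariant function $e^{h\theta}$ carries $d_\theta$ to $d_{\theta_0}$. Since $r\circ\Phi(t,\cdot)=r$, the operator $h$ anticommutes with $\theta_0\wedge$. So (1) holds with $d_{\theta_0}$ in place of $d$, and (b) follows.

### Harmonic representatives

Tang, Yao and Zhang also prove that every invariant class has a unique harmonic representative. This statement concerns an elliptic equation, so here we use local elliptic theory. The argument is the classical one for compact manifolds, made applicable by a single averaging identity, (3) below. That identity plays the role of Bunke's projection in [MZ] and [TYZ].

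Fix an invariant Riemannian metric, with volume density $dx$ and codifferential $\delta$. Fix a real function $f\in C_c^\infty(M)$ that does not vanish identically on any orbit. The cut-off functions of [TYZ] have this property. On invariant forms put
$$(v,w)=\int_Mf^2\langle v,w\rangle\,dx.$$

**Theorem 4** ([TYZ, §3]). *The operator $d$ on $\Omega(M)^G$ has an adjoint $d^\dagger$ for this inner product. With $\mathfrak H=\ker(dd^\dagger+d^\dagger d)$, there is an orthogonal decomposition*
$$\Omega(M)^G=\mathfrak H\oplus d\,\Omega(M)^G\oplus d^\dagger\Omega(M)^G.$$
*Every class in $H^p_{\rm inv}(X)$ has a unique representative in $\mathfrak H$.*

Under $v\mapsto fv$, the operators $d$, $d^\dagger$ and $dd^\dagger+d^\dagger d$ become the operators $d_f$, $d_f^*$ and $\tilde\Delta$ of [TYZ].

We use two standard local facts about a first-order elliptic operator $D$ with smooth coefficients [T, Chapters 4–5].

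* **(E1)** If $v\in L^2_{\rm loc}$ and $Dv$ is smooth, then $v$ is smooth.
* **(E2)** If $v_j$ and $Dv_j$ are bounded in $L^2_{\rm loc}$, then a subsequence of $v_j$ converges in $L^2_{\rm loc}$. This is the interior estimate combined with Rellich's lemma.

*Proof.* Let $L$ be the space of invariant forms with coefficients in $L^2_{\rm loc}$. Each compact subset of $M$ is covered by finitely many translates of $\{|f|>\varepsilon\}$, for some $\varepsilon>0$. So $(\cdot,\cdot)$ induces the $L^2_{\rm loc}$ topology on $L$ and makes $L$ a Hilbert space.

Put $\mu=\int_G g^{-1}\cdot f^2\,dg$, a smooth positive function. For $v\in L$ and a compactly supported smooth form $\varphi$, Fubini's theorem and the invariance of $v$ and of the metric give
$$(v,\operatorname{Av}\varphi)=\int_G\int_M(g^{-1}\cdot f^2)\langle v,\varphi\rangle\,dx\,dg=\int_M\langle v,\varphi\rangle\,\mu\,dx. \tag{3}$$

Let $d^\dagger=\mu^{-1}\delta\mu$ be the formal adjoint of $d$ for the measure $\mu\,dx$. A right translate of $dg$ is a constant multiple of $dg$, so each translate of $\mu$ is a constant multiple of $\mu$. Hence $d^\dagger$, like $d$, commutes with $G$ and with $\operatorname{Av}$. For smooth invariant $v,w$ we have $w=\operatorname{Av}(cw)$, and (3) gives
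$$(v,dw)=\int_M\langle v,d(cw)\rangle\,\mu\,dx=\int_M\langle d^\dagger v,cw\rangle\,\mu\,dx=(d^\dagger v,w).$$
So $d^\dagger$ is the required adjoint. It follows that $\mathfrak H=\ker d\cap\ker d^\dagger$ and that the three summands are orthogonal.

The operator $D=d+d^\dagger$ differs from $d+\delta$ by a term of order zero, so it is elliptic. It is a closed operator on the domain $E=\{v\in L:Dv\in L\}$. Its kernel is $\mathfrak H$, by (E1) and the identity $D^2=dd^\dagger+d^\dagger d$.

There is a constant $\kappa$ with $\|v\|\le\kappa\|Dv\|$ for all $v\in E\cap\mathfrak H^\perp$. Otherwise there would be unit vectors $v_j\perp\mathfrak H$ with $Dv_j\to0$. By (E2), a subsequence would converge to a unit vector in $\mathfrak H\cap\mathfrak H^\perp$, which is impossible. Hence $DE$ is closed in $L$.

If $v\in L$ is orthogonal to $DE$, then for every test form $\varphi$ identity (3) gives
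$$0=(v,D\operatorname{Av}\varphi)=\int_M\langle v,D\varphi\rangle\,\mu\,dx.$$
So $Dv=0$ as a distribution, and $v\in\mathfrak H$. Therefore $L=\mathfrak H+DE$.

Now write a smooth invariant form as $\omega=\eta+Dv$, with $\eta\in\mathfrak H$ and $v\in E$. By (E1), $v$ is smooth, which proves the decomposition. A closed form is orthogonal to $d^\dagger\Omega(M)^G$, so the closed invariant forms are exactly $\mathfrak H\oplus d\,\Omega(M)^G$. This gives the last assertion. $\square$
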